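\documentclass[a4paper,11pt]{amsart}

\usepackage{amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}[theorem]

\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\begin{document}

\title[H\"older regularity and smoothness by a degree argument]
{A degree argument for the smoothness of H\"older regular complex analytic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this paper, we give a short proof of Sampaio's theorem that a complex analytic germ is smooth if it is bi-$\alpha$-H\"older homeomorphic to a Euclidean germ for every $\alpha<1$. We construct a map between spheres whose degree is $1$, because it commutes with the circle action, and is divisible by the multiplicity $m$ of the germ, because up to homotopy it factors through a generic projection. The proof uses neither Prill's theorem, nor the inner distance, nor subanalytic geometry. It also shows that a single exponent $\alpha>\sqrt{m/(m+1)}$ suffices, and this bound is optimal in every positive dimension.
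\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The question of recognizing a smooth point from the shape of its neighbourhoods goes back to Mumford \cite{Mumford}, who showed in 1961 that {\it a normal complex surface is smooth wherever it is a topological manifold}. Brieskorn \cite{Brieskorn} found counterexamples in higher dimension. Topology does suffice for cones: by a theorem of Prill \cite{Prill}, {\it a complex cone of dimension $d$ with $(2d-2)$-connected link is a linear subspace}. For general germs one adds a metric hypothesis. The model result is due to Birbrair, Fernandes, L\^e and Sampaio \cite{BFLS} for subanalytic homeomorphisms, and to Sampaio \cite{Sampaio2016} in general.

\begin{theorem}[Lipschitz Regularity Theorem]
A complex analytic germ that is bi-Lipschitz homeomorphic to $(\R^k,0)$ is smooth.
\end{theorem}

In \cite{Sampaio}, Sampaio weakened the Lipschitz condition to a log-Lipschitz one, and further to H\"older conditions of all exponents below $1$. His theorem is the equivalence of items (1)--(5) below (see Subsection \ref{subsec:def} for the terminology). The purpose of this article is to give a simpler proof of it. Item (0) comes from the same argument.

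\begin{customthm}{\ref*{main}}
For a complex analytic set $X\subset\C^n$ of multiplicity $m$ at $0\in X$, these conditions are equivalent:
\begin{itemize}
\item[(0)] $X$ has an $\alpha$-H\"older chart at $0$ with $\beta$-H\"older inverse, for some $\alpha,\beta\in(0,1]$ with $\alpha\beta>\frac{m}{m+1}$;
\item[(1)] for every $\alpha\in(0,1)$, the germ $(X,0)$ is $\alpha$-H\"older regular;
\item[(2)] $(X,0)$ is strongly H\"older regular;
\item[(3)] $(X,0)$ is log-Lipschitz regular;
\item[(4)] $(X,0)$ is Lipschitz regular;
\item[(5)] $(X,0)$ is smooth.
\end{itemize}
\end{customthm}

For curves, $(1)\Rightarrow(5)$ was proved earlier by Fernandes, Sampaio and Silva \cite{FSS}. Huynh, Nguyen, Nguyen and Vu \cite{HNNV} gave a second proof of Sampaio's theorem, and showed that one exponent close enough to $1$, depending on $X$, is sufficient. For curves and $\alpha=\beta$, the bound in (0) follows from a result of Bernard and Rangachev \cite[Theorem B(iii)]{BR}, who also announce work in higher dimension. The bound cannot be improved for any $m\geq 2$ in any positive dimension (see Proposition \ref{sharp}).

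The proofs in \cite{Sampaio} and \cite{HNNV} both have two parts, as does the one in \cite{BFLS}.
\begin{itemize}
\item[(A)] One controls the topology of the link of the tangent cone, so that this cone is linear by a theorem of Prill's type. In \cite{Sampaio} this takes moderately discontinuous homology, followed by Alexander duality, the Andreotti--Frankel theorem and a Gysin sequence. In \cite{HNNV} the control comes from an invariance theorem for the homotopy groups of such links, proved in polynomially bounded o-minimal structures.
\item[(B)] One compares the inner and outer distances of $X$, in order to exclude several sheets tangent to the same linear space. Both papers rely here on the Kurdyka--Orro metric and on the equivalence, proved in \cite{Sampaio}, between the inner and the diameter distances.
\end{itemize}

Our proof goes directly to $m=1$. It does not first show that the tangent cone is linear, and it has no part (B). We consider thin conical neighbourhoods of the tangent cone, which are invariant under the unit circle. The H\"older chart deforms each sufficiently thin one into a punctured ball contained in $X$. This allows us to map $\Sp^{2d-1}$ equivariantly into these neighbourhoods, where $d=\dim X$. After a generic projection to $\C^d$, such a map has degree $1$, since it is equivariant. Its degree is also a multiple of $m$, since it can be deformed into $X\setminus\{0\}$, which has $m$ sheets over $\C^d$.

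The separate ingredients are not new. The use of the circle action on a highly connected cone is Prill's idea.\footnote{The title of the recent preprint \cite{Punctured} announces a homological form of Prill's theorem. We have not seen its text.} Extending the chart by McShane's formula, and absorbing the loss of exponent in a contact of order greater than $1$, is done in \cite{Sampaio}; see also \cite{HNNV}. The map $P$ in Claim \ref{cone} collects the classical canonical defining functions of an analytic covering \cite[\S4]{Chirka}, and estimates of the distance by such functions are familiar from \cite{JKS}. Lemma \ref{equivariant} is a standard case of equivariant obstruction theory \cite[Chapter II]{tomDieck}. Our contribution is to combine them so that they give the multiplicity of $X$ itself, rather than the degree of its reduced tangent cone.

\section{Preliminaries}

Distances are Euclidean, and all maps are continuous.

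\medskip
\noindent{\bf Notation:}
\begin{itemize}
\item $\Sp^{i}$ is the unit sphere of $\R^{i+1}$. We identify $\R^{2j}$ with $\C^j$, and $\C^j$ with $\C^j\times\{0\}\subset\C^{j+1}$.
\item $B$ and $B'$ denote open balls centred at the origin, and $B^*=B\setminus\{0\}$.
\item $a\lesssim b$ means that $a\leq Cb$ for a constant $C$, and $a\approx b$ means that $a\lesssim b\lesssim a$.
\end{itemize}

\subsection{Definitions of regularity}\label{subsec:def}

Let $0<\alpha\leq 1$. A map $h$ between subsets of Euclidean spaces is {\bf $\alpha$-H\"older} if $\|h(p)-h(q)\|\lesssim\|p-q\|^\alpha$, and {\bf Lipschitz} if this holds with $\alpha=1$. It is {\bf log-Lipschitz} if $\|h(p)-h(q)\|\lesssim \|p-q\|\,\big|\log\|p-q\|\big|$ whenever $0<\|p-q\|<1/2$.

\begin{definition}
A {\bf chart} of $X$ at $0$ is a homeomorphism $h$ from an open neighbourhood of $0$ in $X$ onto a ball $B\subset\R^k$, with $h(0)=0$. The germ $(X,0)$ is {\bf $\alpha$-H\"older}, {\bf log-Lipschitz} or {\bf Lipschitz regular} if there is a chart $h$ such that $h$ and $h^{-1}$ both have the named property. It is {\bf strongly H\"older regular} if one chart and its inverse are $\alpha$-H\"older for every $\alpha\in(0,1)$.
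\end{definition}

We may shrink a chart by restricting it to the preimage of a smaller ball. An $\alpha$-H\"older map on $A\subset\C^n$ has an $\alpha$-H\"older extension to $\C^n$: each real coordinate $\varphi$, with H\"older constant $C$, extends by McShane's formula $z\mapsto\inf_{a\in A}(\varphi(a)+C\|z-a\|^\alpha)$, see \cite{McShane}.

\subsection{Generic projections}

We use the local parametrization theorem in the following form (see \cite[\S\S3, 8 and 11]{Chirka}).

\begin{theorem}\label{param}
Let $X\subset \C^n$ be an analytic set of pure dimension $d$ near $0\in X$, with $0<d<n$, and let $m$ be its multiplicity at $0$. There are unitary coordinates $z=(x,y)\in\C^d\times\C^{n-d}$, an arbitrarily small polydisc $\Delta=\Delta'\times\Delta''$ centred at $0$, and a nowhere dense analytic set $\Sigma\subset\Delta'$ such that, writing $X$ for $X\cap\Delta$ and $\pi(x,y)=x$:
\begin{itemize}
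\item[(a)] $\|y\|\lesssim\|x\|$ on $X$;
\item[(b)] $\pi\colon X\setminus\pi^{-1}(\Sigma)\to\Delta'\setminus\Sigma$ is a locally biholomorphic covering with $m$ sheets;
\item[(c)] the analytic set $X\cap\pi^{-1}(\Sigma)$ has dimension less than $d$, and so is nowhere dense in $X$.
\end{itemize}
\end{theorem}

If $m=1$, then $X$ is the graph of a holomorphic map on $\Delta'$, by Riemann's extension theorem, and is therefore smooth.

\subsection{Degree and equivariant maps}

Let $B\subset\R^k$ with $k\geq 2$. We need three textbook facts. For the first two see \cite[\S4.1]{Hatcher} and \cite[\S\S IV.4--5]{Dold}, and for the third \cite[Theorem IV.4]{HW}.
\begin{itemize}
\item[(T1)] If $i<k-1$, every map from $\Sp^i$ to $B^*$ or to $\R^k\setminus\{0\}$ is null-homotopic.
\item[(T2)] Maps between the spaces $\Sp^{k-1}$, $B^*$ and $\R^k\setminus\{0\}$ have an integer degree, which is homotopy invariant and multiplicative. Let $F\colon B\to\R^k$ satisfy $F^{-1}(0)=\{0\}$, and let $\overline{B'}\subset B$. If $p$ is close enough to $0$ and $F$ is a local homeomorphism at each point of $B'\cap F^{-1}(p)$, then the degree of $F|_{B^*}$ is the number of these points, counted with their orientation signs.
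\item[(T3)] A subset of topological dimension at most $k-2$ does not disconnect $B$.
\end{itemize}

The circle $\Sp^1\subset\C$ acts on each $\C^n$ by multiplication. A map $f$ between invariant sets is {\bf equivariant} if $f(\lambda z)=\lambda f(z)$ for all $\lambda\in\Sp^1$.

\begin{lemma}\label{equivariant}
Let $j,d\geq 1$ and let $V\subset\C^n$ be an invariant set.
\begin{itemize}
\item[(i)] An equivariant map $\Sp^{2j-1}\to V$ that is null-homotopic as an ordinary map extends to an equivariant map $\Sp^{2j+1}\to V$.
\item[(ii)] Every equivariant map $f\colon\Sp^{2d-1}\to\C^d\setminus\{0\}$ has degree $1$.
\end{itemize}
\end{lemma}

\begin{proof}
For $j\geq 0$, let $D_j$ be the set of points of $\Sp^{2j+1}$ whose last complex coordinate is real and nonnegative. It is a closed $2j$-disc with boundary $\Sp^{2j-1}$, where $\Sp^{-1}=\emptyset$. The map $\Sp^1\times D_j\to\Sp^{2j+1}$, $(\lambda,w)\mapsto\lambda w$, is a surjection of compact spaces, and each point outside $\Sp^{2j-1}$ has just one preimage. So a map $\varphi$ on $D_j$ that is equivariant on $\Sp^{2j-1}$ has the continuous equivariant extension $\lambda w\mapsto\lambda\varphi(w)$ to $\Sp^{2j+1}$. This proves (i).

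For (ii), we build an equivariant homotopy in $\C^d\setminus\{0\}$ from $f$ to the inclusion, over $\Sp^{2j+1}$ for $j=0,\dots,d-1$ in turn. Once it is built over $\Sp^{2j-1}$, it is prescribed on the boundary of $D_j\times[0,1]$, a sphere of dimension $2j<2d-1$. It extends to $D_j\times[0,1]$ by (T1), and then to $\Sp^{2j+1}\times[0,1]$ by the formula above.
\end{proof}

\section{Main result}

\begin{theorem}\label{main}
For a complex analytic set $X\subset\C^n$ of multiplicity $m$ at $0\in X$, these conditions are equivalent:
\begin{itemize}
\item[(0)] $X$ has an $\alpha$-H\"older chart at $0$ with $\beta$-H\"older inverse, for some $\alpha,\beta\in(0,1]$ with $\alpha\beta>\frac{m}{m+1}$;
\item[(1)] for every $\alpha\in(0,1)$, the germ $(X,0)$ is $\alpha$-H\"older regular;
\item[(2)] $(X,0)$ is strongly H\"older regular;
\item[(3)] $(X,0)$ is log-Lipschitz regular;
\item[(4)] $(X,0)$ is Lipschitz regular;
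\item[(5)] $(X,0)$ is smooth.
\end{itemize}
\end{theorem}

\begin{proof}
A smooth germ has a bi-Lipschitz chart, and $t\lesssim t|\log t|\lesssim t^\alpha$ on $(0,1/2)$ for each $\alpha\in(0,1)$. After shrinking charts, this gives $(5)\Rightarrow(4)\Rightarrow(3)\Rightarrow(2)\Rightarrow(1)$. Taking $\alpha=\beta$ close to $1$ gives $(1)\Rightarrow(0)$.

Assume (0). Let $h$ be the chart, with image $B\subset\R^k$, and put $g=h^{-1}$. By invariance of domain, $X$ has real dimension $k$ at all its smooth points near $0$. Thus it has pure complex dimension $d=k/2$ near $0$. It is smooth at $0$ if $d=0$ or $d=n$, so let $0<d<n$. We adopt the setting of Theorem \ref{param} and shrink the chart so that $g(B)\subset\Delta$. We must show that $m=1$.

\begin{claim}\label{degree}
The map $\pi\circ g\colon B^*\to\C^d\setminus\{0\}$ has degree $\pm m$.
\end{claim}

\begin{proof}[Proof of Claim \ref{degree}]
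By (a), $F=\pi\circ g$ vanishes only at $0$. By (c), $F^{-1}(\Sigma)$ is homeomorphic to an analytic set of real dimension at most $2d-2$, so its complement in $B$ is connected by (T3). On this complement $F$ is a local homeomorphism by (b), and hence has a constant orientation sign. Fix a ball $B'$ with $\overline{B'}\subset B$. For small $x\notin\Sigma$, all $m$ points of $X\cap\pi^{-1}(x)$ lie in $g(B')$, by (a). Now apply (T2).
\end{proof}

\begin{claim}\label{cone}
There is a vector-valued homogeneous complex polynomial $Q$ of degree $m$ on $\C^n$ such that:
\begin{itemize}
\item[(i)] $Q(0,y)\neq 0$ for $y\neq 0$;
\item[(ii)] $\|Q(z)\|\lesssim\|z\|^{m+1}$ for $z\in X$ near $0$;
\item[(iii)] $\dist(z,X)\lesssim\|z\|^{(m+1)/m}$ for $z\in Q^{-1}(0)$ near $0$.
\end{itemize}
\end{claim}

\begin{proof}[Proof of Claim \ref{cone}]
View the vectors of $\C^{n-d}$ as linear forms in $n-d$ auxiliary variables. A product of $m$ vectors then lies in the finite-dimensional space of forms of degree $m$, on which we fix a norm. A product of nonzero forms is nonzero, so compactness of the unit sphere gives $\|v_1\cdots v_m\|\approx\|v_1\|\cdots\|v_m\|$.

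For $x\in\Delta'\setminus\Sigma$, let $(x,y_1(x)),\dots,(x,y_m(x))$ be the points of $X$ over $x$, and set
\[
P(x,y)=(y-y_1(x))\cdots(y-y_m(x)).
\]
This does not depend on the order of the points, and it is holomorphic by (b). With $z=(x,y)$, each factor satisfies $\dist(z,X)\leq\|y-y_i(x)\|\lesssim\|z\|$, by (a). Hence
\begin{equation}\label{eq:P}
\dist(z,X)^m\lesssim\|P(z)\|\lesssim\|z\|^m.
\end{equation}
By Riemann's extension theorem, $P$ extends holomorphically to $\Delta'\times\C^{n-d}$. By continuity, \eqref{eq:P} still holds, $P(0,y)=y^m$ by (a), and $P=0$ on $X$ by (c).

The upper bound in \eqref{eq:P} shows that the Taylor expansion of $P$ has the form $P(z)=Q(z)+O(\|z\|^{m+1})$, with $Q$ homogeneous of degree $m$. Then $Q(0,y)=y^m$, which gives (i). The vanishing of $P$ on $X$ gives (ii), and the lower bound in \eqref{eq:P} gives (iii).
\end{proof}

Put $Z=Q^{-1}(0)$. (It is the tangent cone of $X$, but we do not use this.) For $\eta>0$, let
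\[
V_\eta=\{z\in\C^n;\ \|Q(z)\|<\eta\|z\|^m\}.
\]
This set is open and invariant under multiplication by nonzero complex numbers. It contains $Z\setminus\{0\}$ and does not contain $0$. By Claim \ref{cone}(ii), it also contains a punctured neighbourhood of $0$ in $X$.

The next claim is the only place where the H\"older conditions are used.

\begin{claim}\label{factor}
For each $\eta>0$ there are $\eta'\in(0,\eta]$, a ball $B'\subset B$ with $g(B'^*)\subset V_\eta$, and a map $u\colon V_{\eta'}\to B'^*$ such that the inclusion $V_{\eta'}\to V_\eta$ is homotopic in $V_\eta$ to $g\circ u$.
\end{claim}

\begin{proof}[Proof of Claim \ref{factor}]
Choose $B'\subset B$ with $g(B'^*)\subset V_\eta$. Let $H\colon\C^n\to\R^{2d}$ be an $\alpha$-H\"older extension of $h$, and define $r=g\circ H$ on the open neighbourhood $H^{-1}(B')$ of $0$. For $z$ near $0$, let $p$ be a point of $X$ nearest to $z$. Then $\|p\|\leq 2\|z\|$, so $r(p)=p$ and
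\[
\|r(z)-z\|\leq\|r(z)-r(p)\|+\|p-z\|\lesssim\dist(z,X)^{\alpha\beta}.
\]
Since $\alpha\beta(m+1)/m>1$, Claim \ref{cone}(iii) yields
\begin{equation}\label{eq:r}
\|r(z)-z\|=o(\|z\|)\qquad\text{as } z\to 0 \text{ in } Z.
\end{equation}

Consider the open set
\[
\Omega=\{z\in H^{-1}(B');\ \text{the segment } [z,r(z)] \text{ lies in } V_\eta\}.
\]
The compact set $Z\cap\Sp^{2n-1}$ lies in the open cone $V_\eta$. So there is $c>0$ such that, for all $z\in Z\setminus\{0\}$, the ball of centre $z$ and radius $c\|z\|$ lies in $V_\eta$. By \eqref{eq:r}, we can therefore fix a small sphere $S=\{\|z\|=t\}$ with $Z\cap S\subset\Omega$. Then $Q$ has no zero on the compact set $S\setminus\Omega$, and so $V_{\eta'}\cap S\subset\Omega$ for some $\eta'\in(0,\eta]$.

For $z\in V_{\eta'}$, put $\hat z=tz/\|z\|\in\Omega$ and $u(z)=H(\hat z)\in B'$. We have $u(z)\neq 0$, because $g(u(z))=r(\hat z)$ lies in $V_\eta$. The homotopy moves $z$ radially to $\hat z$, and then along the segment $[\hat z,r(\hat z)]$.
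\end{proof}

\begin{claim}\label{spheres}
For each $j\in\{1,\dots,d\}$ and each $\eta>0$ there is an equivariant map $\Sp^{2j-1}\to V_\eta$.
\end{claim}

\begin{proof}[Proof of Claim \ref{spheres}]
For $j=1$, take $\lambda\mapsto\lambda z$ with any $z\in V_\eta$. Suppose that the claim holds for some $j<d$ and all $\eta$. Given $\eta$, take $\eta'$, $B'$ and $u$ from Claim \ref{factor}, and an equivariant map $f\colon\Sp^{2j-1}\to V_{\eta'}$. In $V_\eta$, the map $f$ is homotopic to $g\circ u\circ f$, and $u\circ f$ is null-homotopic in $B'^*$ by (T1). Hence $f$ is null-homotopic in $V_\eta$, and Lemma \ref{equivariant}(i) gives an equivariant map $\Sp^{2j+1}\to V_\eta$.
\end{proof}

By Claim \ref{cone}(i), we can fix $\eta$ so small that $\pi$ has no zero on $V_\eta$. Take $\eta'$ and $u$ from Claim \ref{factor}, and an equivariant map $f\colon\Sp^{2d-1}\to V_{\eta'}$ from Claim \ref{spheres}. Since $\pi$ is complex linear, $\pi\circ f$ is equivariant. It is homotopic in $\C^d\setminus\{0\}$ to $(\pi\circ g)\circ(u\circ f)$. By Lemma \ref{equivariant}(ii) and Claim \ref{degree},
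\[
1=\deg(\pi\circ f)=\deg(\pi\circ g)\cdot\deg(u\circ f)=\pm m\cdot\deg(u\circ f).
\]
Thus $m=1$, which proves (5).
\end{proof}

We end by checking that the inequality in (0) must be strict. The examples are the cusps used in \cite[Proposition 3.2]{Sampaio}, which treats the case $\alpha=1$ below. We only change the radial parametrization.

\begin{proposition}\label{sharp}
Let $m\geq 2$, $d\geq 1$, and let $\alpha,\beta\in(0,1]$ satisfy $\alpha\beta=\frac{m}{m+1}$. The hypersurface $\{y^m=x^{m+1}\}\times\C^{d-1}\subset\C^{d+1}$, which is singular of multiplicity $m$ at $0$, has an $\alpha$-H\"older chart at $0$ with $\beta$-H\"older inverse.
\end{proposition}

\begin{proof}
Put $c=\alpha(m+1)=m/\beta\geq 2$. The map $\gamma(s)=(s^m,s^{m+1})$ is a homeomorphism from $\C$ onto the curve $\{y^m=x^{m+1}\}$, and $\varphi(s)=|s|^{c-1}s$ is a homeomorphism of $\C$. Let $s\neq t$ satisfy $|t|\leq|s|=\rho\leq 1$, and put $\delta=|s-t|\leq 2\rho$. Then
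\[
\rho^m\delta\lesssim\|\gamma(s)-\gamma(t)\|\lesssim\rho^{m-1}\delta
\qquad\text{and}\qquad
|\varphi(s)-\varphi(t)|\approx\rho^{c-1}\delta.
\]
The upper bounds follow from the mean value inequality. The lower bounds follow from the identities
\begin{align*}
s^m(s-t)&=(s^{m+1}-t^{m+1})-t(s^m-t^m),\\
2\langle\varphi(s)-\varphi(t),s-t\rangle&=(|s|^{c-1}+|t|^{c-1})\delta^2+(|s|^{c-1}-|t|^{c-1})(|s|^2-|t|^2),
\end{align*}
where $\langle\cdot,\cdot\rangle$ is the real inner product of $\C$. Moreover,
\[
\rho^{c-1}\delta=(\rho^m\delta)^\alpha(\delta/\rho)^{1-\alpha}
\qquad\text{and}\qquad
\rho^{m-1}\delta=(\rho^{c-1}\delta)^\beta(\delta/\rho)^{1-\beta}.
\]
As $\delta/\rho\leq 2$, the map $\varphi\circ\gamma^{-1}$ is $\alpha$-H\"older near $0$, and its inverse is $\beta$-H\"older near $0$. Its product with the identity of $\C^{d-1}$, restricted to the preimage of a small ball, is the required chart.
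\end{proof}

\end{document}
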